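\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainresult}[theorem]{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\Bes}{B^{\alpha}_{\tau,q}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\cost}{compl}

\title[Tensor Train Approximation of Besov Functions]
{Tensor Train Approximation of Besov Functions:\\
A Short Proof of the Direct Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
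We consider the approximation of univariate functions by tensor trains
acting on the $b$-adic digits of the argument. Ali and Nouy proved that this
tool, with a fixed local polynomial degree, approximates Besov functions of
any order at optimal or nearly optimal rates.

We give a short proof that treats all their direct embeddings with one
construction. It is based on counting the $b$-adic intervals on which an
approximant is not a polynomial, and the only approximation theorem it uses is
Whitney's inequality. The proof also removes the loss in the rate for sparse
networks and improves the rate for dense networks. The other two main results
of Ali and Nouy, on analytic functions and on the failure of inverse
embeddings, follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

A function on $[0,1)$ can be viewed as a function of the digits of its
argument, and hence as a tensor of high order. Storing this tensor in the
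tensor train format gives an approximation tool known as the quantized tensor
train, see \cite{Khoromskij, Grasedyck, Oseledets}.

Ali and Nouy introduced the approximation classes of this tool in \cite{AN1}
and proved in \cite{AN2} that Besov spaces are continuously embedded into
them (see \cite{ANjournal} for the journal version). The difficult case is
that of smoothness measured in $L^\tau$ and error measured in $L^p$, with
$\tau<p$. For this case the proof in \cite{AN2} has four steps. It reworks
Petrushev's theorem on free knot splines for $b$-adic knots. It bounds the
smallest knot interval by means of excess integrability. It cuts each knot
interval into $b$-adic intervals and adds up their networks. Finally, it lowers
the polynomial degree by re-interpolation, keeping track of sparsity. The case
$\tau=p$ has a separate proof. The multivariate sequel \cite{AN3} encodes
adaptive $n$-term spline expansions instead, so it too builds on the theory of
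nonlinear spline approximation.

In this work, we replace these steps by one count. Call a $b$-adic interval
\emph{active} for a function $s$ if $s$ is not a polynomial of the prescribed
order on it. A network for $s$ needs one neuron per active interval, and one
shared copy of the monomials per layer. The active intervals form a tree, and
the depth of a tree is at most its size, so no estimate of the smallest
interval is needed. Sampling $s$ on a finer grid lowers the degree to zero,
with an exponentially small error. It remains to find an approximant with few
active intervals, which we do by keeping the largest local corrections on each
level.

Several ingredients are known. Representing a function through its rescaled
restrictions is the principle behind the weighted automata of Culik and
Karhum\"aki \cite{CK}, the formulas for polynomials in
\cite{Grasedyck, Oseledets}, and the rank estimates in \cite{AN1, AN2}. The
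encoding closest to ours is Lindsey's multiresolution construction
\cite{Lindsey}, which follows a few exceptional intervals per level and uses
polynomial interpolation elsewhere. Prescribing the number of corrections kept
on each level is the compression strategy of Birg\'e and Massart \cite{BM}.
Adaptive dyadic approximation goes back to Birman and Solomyak \cite{BS}, see
also \cite{CDDD, DeVore}. Our contribution is to combine these ideas into a
short proof, and to obtain sharper exponents from it. We prove everything that
we use from these works.

The paper is organized as follows. Section \ref{sec:recalling} recalls the
definitions, and Section \ref{sec:main} states the results. In Section
\ref{sec:encoding}, we encode piecewise polynomials as networks. In Section
\ref{sec:dirinv}, we prove the main results. Section \ref{sec:conclusion}
comments on depth and on the sharpness of the rates, and is not needed for
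the proofs.

\section{Recalling the Setting}\label{sec:recalling}

The approximation tool and its classes are those of \cite{AN1, AN2}. We fix a
base $b\ge2$ and a degree $m\in\N_0$. We write $L^p:=L^p([0,1))$, and $\P_m$
for the polynomials of degree at most $m$. The constants in $\lesssim$ and
$\sim$ depend only on fixed parameters, such as $b$, $m$ and the indices of
the spaces involved.

\subsection{Tensorization}

A \emph{cell of level} $\nu\in\N_0$ is an interval
$I=[jb^{-\nu},(j+1)b^{-\nu})$ with $j\in\{0,\ldots,b^\nu-1\}$. The
\emph{piece} of $g:[0,1)\to\R$ on $I$ is the function
$g_I(y):=g(b^{-\nu}(j+y))$, $y\in[0,1)$. Summing over the cells of level
$\nu$, we have
\begin{equation}\label{eq:pieces}
  \|g\|_p^p=b^{-\nu}\sum_I\|g_I\|_p^p,\qquad
  \|g\|_\infty=\max_I\|g_I\|_\infty .
\end{equation}
For a digit $i\in\{0,\ldots,b-1\}$ and $d\in\N$, set
\[
  (D_ig)(y):=g\big((i+y)/b\big),\qquad
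  (Q_dg)(x):=g\big(b^{-d}\lfloor b^dx\rfloor\big).
\]
The pieces of level $\nu$ are the functions $D_{i_\nu}\cdots D_{i_1}g$. We
denote their span by $U_\nu(g)$ and its dimension by $r_\nu(g)$. The step
function $Q_dg$ samples $g$ at the left endpoints of the cells of level $d$.

\subsection{Tensor Trains and Their Complexity}

\begin{definition}[Tensor Train Network]
A \emph{network} $\mathbf v$ with depth $d\in\N$ and ranks
$r_1,\ldots,r_d\in\N$ consists of matrices
$v_\nu(i)\in\R^{r_{\nu-1}\times r_\nu}$ for $1\le\nu\le d$ and $0\le i<b$,
where $r_0:=1$, and of a matrix $v_{d+1}\in\R^{r_d\times(m+1)}$. It
\emph{realizes} the function $\varphi$ given by
\[
  \varphi\Big(\sum_{\nu=1}^d i_\nu b^{-\nu}+b^{-d}y\Big)
  =v_1(i_1)\cdots v_d(i_d)\,v_{d+1}\,\pi(y),\qquad y\in[0,1),
\]
where the column vector $\pi$ lists a fixed basis of $\P_m$.
\end{definition}

The numbers of neurons and of parameters are
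\[
  \cost_{\mc N}(\mathbf v):=\sum_{\nu=1}^d r_\nu,\qquad
  \cost_{\mc C}(\mathbf v):=b\sum_{\nu=1}^d r_{\nu-1}r_\nu+(m+1)r_d,
\]
and $\cost_{\mc S}(\mathbf v)$ is the number of non-zero parameters. With
$c_0:=b+m+1$,
\begin{equation}\label{eq:compare}
  \cost_{\mc S}(\mathbf v)\le\cost_{\mc C}(\mathbf v)
  \le c_0\cost_{\mc N}(\mathbf v)^2 .
\end{equation}
For each of the three measures, $\cost(\varphi)$ is the minimum over all
networks realizing $\varphi$, and $\cost(0):=0$.

\subsection{Approximation Spaces}

For $0<p,q\le\infty$ and $\lambda>0$, let
\[
  E_n(f)_p:=\inf_{\cost(\varphi)\le n}\|f-\varphi\|_p,\qquad
  \|f\|_{A^\lambda_q}:=
  \big\|\big(n^{\lambda-1/q}E_{n-1}(f)_p\big)_{n\ge1}\big\|_{\ell^q}.
\]
The class $A^\lambda_q(L^p)$ consists of the $f\in L^p$ for which this
quantity is finite. The three measures give the errors $E^{\mc N}_n$,
$E^{\mc C}_n$, $E^{\mc S}_n$ and the classes $N^\lambda_q$, $C^\lambda_q$,
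$S^\lambda_q$. The letter $A$ stands for any one of them.

The sequence $E_n(f)_p$ is non-increasing and starts at $\|f\|_p$. Grouping
its terms into geometric blocks gives, for fixed integers $a\ge2$ and $c\ge1$,
\begin{equation}\label{eq:blocks}
  \|f\|_{A^\lambda_q}\sim\|f\|_p+
  \big\|\big(a^{\lambda l}E_{ca^l}(f)_p\big)_{l\ge0}\big\|_{\ell^q}.
\end{equation}
By \eqref{eq:compare}, $E_n^{\mc S}\le E_n^{\mc C}$ and
$E^{\mc C}_{c_04^l}\le E^{\mc N}_{2^l}$. Hence \eqref{eq:blocks} yields
\begin{equation}\label{eq:trivial}
  N^{\lambda}_q\emb C^{\lambda/2}_q\emb S^{\lambda/2}_q,\qquad
  A^\lambda_q\emb A^{\lambda'}_\infty\quad\text{for }0<\lambda'\le\lambda .
\end{equation}

\section{Main Results}\label{sec:main}

All statements hold for every $b\ge2$ and $m\in\N_0$. The Besov spaces $\Bes$
and the interpolation spaces $(X,Y)_{\theta,q}$ are recalled in Section
\ref{sec:dirinv}.

\begin{mainresult}[Direct Embedding]\label{main:direct}
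Let $0<\tau\le p\le\infty$, $0<q\le\infty$ and $\alpha>\gamma:=1/\tau-1/p$.
Then
\[
  \Bes\emb N^{2\alpha-\gamma}_q(L^p)\emb C^{\alpha-\gamma/2}_q(L^p),\qquad
  \Bes\emb S^{\alpha}_q(L^p).
\]
\end{mainresult}

\begin{corollary}[The Embeddings of Ali and Nouy]\label{cor:AN}
Let $0<p,q\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item For $\alpha>0$,
\[
  B^\alpha_{p,q}\emb N^{2\alpha}_q(L^p)\emb C^\alpha_q(L^p)\emb S^\alpha_q(L^p).
\]
For $p\ge1$ and $r\in\N$, the Sobolev space $W^{r,p}$ satisfies
\[
  W^{r,p}\emb N^{2r}_\infty(L^p)\emb C^r_\infty(L^p)\emb S^r_\infty(L^p).
\]
\item For $0<\tau<p$, $r>1/\tau-1/p$ and $0<\alpha<\bar r\le r$,
\begin{align*}
  B^r_{\tau,\tau}&\emb N^{\bar r}_\infty(L^p)\emb C^{\bar r/2}_\infty(L^p),
  &B^r_{\tau,\tau}&\emb S^{\bar r}_\infty(L^p),\\
  (L^p,B^r_{\tau,\tau})_{\alpha/\bar r,q}&\emb N^{\alpha}_q(L^p)
  \emb C^{\alpha/2}_q(L^p),
  &(L^p,B^r_{\tau,\tau})_{\alpha/\bar r,q}&\emb S^{\alpha}_q(L^p).
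\end{align*}
\end{enumerate}
\end{corollary}

\begin{mainresult}[Analytic Functions]\label{main:analytic}
Let $f$ be analytic in a neighborhood of $[0,1]$. For every $\rho>1$ there is
a constant $c=c(f,\rho,b,m)$ such that, for all $n\in\N$,
\[
  E^{\mc N}_n(f)_\infty\le c\rho^{-n^{1/2}},\qquad
  E^{\mc S}_n(f)_\infty\le E^{\mc C}_n(f)_\infty\le c\rho^{-n^{1/3}} .
\]
\end{mainresult}

\begin{mainresult}[Failure of Inverse Embeddings]\label{main:inverse}
For all $\lambda,\alpha>0$ and $0<p,q\le\infty$, we have
$C^\lambda_q(L^p)\not\emb B^\alpha_{p,q}$.
\end{mainresult}

These statements contain the four main results of \cite[Section 3]{AN2}.
More precisely:
\begin{itemize}
\item Corollary \ref{cor:AN}(i) is proved there for $p\ge1$, and Corollary
\ref{cor:AN}(ii) for $1\le p<\infty$ and $\bar r<r$.
\item For smoothness $\alpha$ and $\tau<p$, the rates in \cite{AN2} for the
measures $\mc N$, $\mc C$, $\mc S$ are arbitrarily close to $\alpha$,
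$\alpha/2$, $\alpha$ from below. We obtain $2\alpha-\gamma>\alpha$,
$\alpha-\gamma/2>\alpha/2$, and $\alpha$ itself.
\item Main Result \ref{main:analytic} is proved there for particular bases
$\rho$ that depend on $f$, $b$ and $m$. Main Result \ref{main:inverse} is
unchanged.
\end{itemize}

\section{Encoding Piecewise Polynomials}\label{sec:encoding}

\subsection{Networks from Spanning Families}

The networks in all three main results come from the following lemma.

\begin{lemma}[Encoding Samples]\label{lem:network}
Let $G_0=\{g\},G_1,\ldots,G_d$ be non-empty finite sets of functions on
$[0,1)$. Suppose that, for $1\le\nu\le d$, every $D_ih$ with $h\in G_{\nu-1}$
is a linear combination of at most $\kappa$ elements of $G_\nu$. Then $Q_dg$
is realized by a network $\mathbf v$ with
\[
  r_\nu=\#G_\nu,\qquad
  \cost_{\mc S}(\mathbf v)\le(b\kappa+m+1)\sum_{\nu=0}^d\#G_\nu .
\]
In particular, for any $g\ne0$, $Q_dg$ is realized with ranks $r_\nu=r_\nu(g)$.
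\end{lemma}

\begin{proof}
View $G_\nu$ as a column vector. By assumption, $D_iG_{\nu-1}=v_\nu(i)G_\nu$
for matrices $v_\nu(i)$ with at most $\kappa$ non-zero entries per row. Thus
\[
  g\Big(\sum_{\nu=1}^d i_\nu b^{-\nu}\Big)
  =(D_{i_d}\cdots D_{i_1}g)(0)=v_1(i_1)\cdots v_d(i_d)\,G_d(0).
\]
Since $\P_m$ contains the constants, we can choose $v_{d+1}$ with
$v_{d+1}\pi(y)=G_d(0)$ for all $y$. For the last claim, let $G_\nu$ be a basis
of $U_\nu(g)$ and note that $D_iU_{\nu-1}(g)\subset U_\nu(g)$.
\end{proof}

\subsection{Active Cells}

Fix an order $k\in\N$, which need not be related to $m$.

\begin{definition}[Active Cells]
A cell $I$ is \emph{active} for $s:[0,1)\to\R$ if $s_I\notin\P_{k-1}$. Let
$a_\nu(s)$ be the number of active cells of level $\nu$. For $L\in\N_0$ and
$K\in\N$, set
\[
  \Sigma_{L,K}:=\Big\{s:\ \sum_{\nu\ge L}a_\nu(s)\le K\Big\}.
\]
\end{definition}

The next bound joins the arguments that \cite{AN2} uses for fixed knots (the
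case $a_\mu=0$) and for free knots (the case $\mu=\nu$).

\begin{lemma}[Ranks from Active Cells]\label{lem:ranks}
For $\nu\le\mu$, we have
$r_\nu(s)\le\min\{b^\nu,\;kb^{\mu-\nu}+a_\mu(s)\}$.
\end{lemma}

\begin{proof}
There are $b^\nu$ cells of level $\nu$, and at most $a_\mu(s)$ of them contain
an active cell of level $\mu$. The pieces on all the others belong to one
space of dimension $kb^{\mu-\nu}$, namely the functions that are polynomials
of degree less than $k$ on each cell of level $\mu-\nu$.
\end{proof}

\begin{proposition}[Complexity from Active Cells]\label{prop:encoding}
Let $0<p\le\infty$, $s\in\Sigma_{2l,K}$ and $d:=2l+2K$. Then $\varphi:=Q_ds$
satisfies
\[
  \|s-\varphi\|_p\lesssim b^{-K}\|s\|_p,\qquad
  \cost_{\mc S}(\varphi)\lesssim b^{2l}+K,\qquad
  \cost_{\mc N}(\varphi)\lesssim b^{l}+K .
\]
\end{proposition}

\begin{proof}
We may assume $s\neq0$.

\emph{Error.} A cell that contains an active cell is active. So no cell $I$ of
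level $2l+K$ is active, as it would give $K+1$ active cells of level at least
$2l$. For these cells, $s_I\in\P_{k-1}$ and $\varphi_I=Q_Ks_I$. All
quasi-norms on $\P_{k-1}$ are equivalent, hence
\[
  \|s_I-\varphi_I\|_p\le b^{-K}\|(s_I)'\|_\infty\lesssim b^{-K}\|s_I\|_p ,
\]
and \eqref{eq:pieces} gives the first bound.

\emph{Non-zero parameters.} For $1\le\nu\le d$, let $G_\nu$ consist of
$1,y,\ldots,y^{k-1}$ and the pieces of $s$ on the active cells of level $\nu$,
and let $G_0=\{s\}$. For $h\in G_{\nu-1}$, the function $D_ih$ lies in
$\P_{k-1}$ or in $G_\nu$. So Lemma \ref{lem:network} applies with $\kappa=k$,
and
\[
  \sum_{\nu=0}^d\#G_\nu\le1+kd+\sum_{\nu=0}^{2l-1}b^\nu+K\lesssim b^{2l}+K .
\]

\emph{Neurons.} Take the network with ranks $r_\nu(s)$ and apply Lemma
\ref{lem:ranks}. For $\nu<l$, use the bound $b^\nu$. For $l\le\nu<3l$, use
$\mu=\lfloor(\nu+3l)/2\rfloor$. For $\nu\ge3l$, use $\mu=\nu$. Only levels
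$\mu\ge2l$ occur, each at most twice. Therefore
\[
  \sum_{\nu=1}^d r_\nu(s)
  \le b^l+k\sum_{\nu\ge l}b^{(3l-\nu)/2}+kd+2K\lesssim b^l+K. \qedhere
\]
\end{proof}

\section{Direct and Inverse Estimates}\label{sec:dirinv}

\subsection{Besov Spaces}

Let $\Delta_hf:=f(\cdot+h)-f$ and
$\omega_k(f,t)_\tau:=\sup_{0<h\le t}\|\Delta_h^kf\|_{L^\tau([0,1-kh))}$.

\begin{definition}[Besov Spaces]
For $\alpha>0$, $0<\tau,q\le\infty$ and $k:=\lfloor\alpha\rfloor+1$, the space
$\Bes$ is defined by the quasi-norm
\[
  \|f\|_{\Bes}:=\|f\|_\tau+
  \|t^{-\alpha}\omega_k(f,t)_\tau\|_{L^q((0,1],\dd t/t)} .
\]
\end{definition}

The modulus is non-decreasing in $t$ and is $\lesssim\|f\|_\tau$. Thus
\begin{equation}\label{eq:besov}
  \|f\|_{\Bes}\sim\|f\|_\tau+\|(w_\nu)_{\nu\ge0}\|_{\ell^q},\qquad
  w_\nu:=b^{\alpha\nu}\omega_k(f,b^{-\nu})_\tau .
\end{equation}

We quote one classical result, on approximation by a single polynomial.

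\begin{theorem}[Whitney's Inequality]\label{thm:whitney}
Let $k\in\N$, $0<\tau<\infty$, let $I$ be a bounded interval and
$f\in L^\tau(I)$. Then
\[
  \min_{P\in\P_{k-1}}\int_I|f-P|^\tau\dd x\le\frac{c(k,\tau)}{|I|}
  \int_0^{|I|}\int_{\{x:\;x,\,x+kh\in I\}}|\Delta_h^kf(x)|^\tau\dd x\dd h .
\]
For $\tau=\infty$, $\min_P\|f-P\|_{L^\infty(I)}\le
c(k)\sup_{h>0}\|\Delta_h^kf\|_{L^\infty(\{x:\;x,\,x+kh\in I\})}$.
\end{theorem}

This is the form with the averaged modulus of smoothness, see
\cite[Section 2]{DP} or \cite[Chapters 6 and 12]{DL}.\footnote{The case
$\tau=\infty$ is often stated for continuous $f$. It extends to $L^\infty$ by
mollification.} Applying it on each cell of level $\nu$ and summing, we obtain
a function $f_\nu$, which is a polynomial of degree less than $k$ on each of
these cells, such that
\begin{equation}\label{eq:whitney}
  \|f-f_\nu\|_\tau\lesssim\omega_k(f,b^{-\nu})_\tau=b^{-\alpha\nu}w_\nu .
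\end{equation}

\subsection{Interpolation Spaces}

For a quasi-normed space $Y\emb L^p$ and $0<\theta<1$, the space
$(L^p,Y)_{\theta,q}$ is defined by the quasi-norm
\[
  \|t^{-\theta}\mc K(f,t)\|_{L^q((0,\infty),\dd t/t)},\qquad
  \mc K(f,t):=\inf_{g\in Y}\big(\|f-g\|_p+t\|g\|_Y\big).
\]
We recall the proof of a standard fact \cite[Chapter 7]{DL}, which is used
only in Corollary \ref{cor:AN}(ii).

\begin{lemma}[Interpolating a Direct Embedding]\label{lem:interpolation}
If $Y\emb A^\lambda_\infty(L^p)$, then
$(L^p,Y)_{\theta,q}\emb A^{\theta\lambda}_q(L^p)$.
\end{lemma}

\begin{proof}
For $g\in Y$, we have $E_n(f)_p\lesssim\|f-g\|_p+E_n(g)_p$ and
$E_n(g)_p\lesssim(n+1)^{-\lambda}\|g\|_Y$. So
$E_n(f)_p\lesssim\mc K(f,(n+1)^{-\lambda})$ for $n\ge0$. Insert this into
\eqref{eq:blocks} and use that $\mc K(f,\cdot)$ is non-decreasing.
\end{proof}

\subsection{Direct Estimates}

\subsubsection{Besov and Sobolev Spaces}

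Let the parameters be as in Main Result \ref{main:direct}, let
$k=\lfloor\alpha\rfloor+1$, and fix $f$ with $\|f\|_{\Bes}=1$. Set
\[
  \delta:=(\alpha-\gamma)/2>0,\qquad
  \beta_L:=\sup_{j\ge0}b^{-\delta j}w_{L+j}.
\]
Then $\|\beta\|_{\ell^q}\lesssim\|w\|_{\ell^q}\lesssim1$. This is clear for
$q=\infty$, and otherwise follows by summing
$\beta_L^q\le\sum_{j\ge0}b^{-\delta jq}w_{L+j}^q$ over $L$.

\begin{lemma}[Approximation with Few Active Cells]\label{lem:approx}
We have $\|f\|_p\lesssim1$, and for all $L\in\N_0$ and $K\in\N$ there is
$s\in\Sigma_{L,K}$ with
\[
  \|f-s\|_p\lesssim K^{-\gamma}\,b^{-(\alpha-\gamma)L}\beta_L .
\]
\end{lemma}

\begin{proof}
For $j\ge1$, let $g_j:=f_{L+j}-f_{L+j-1}$. By \eqref{eq:whitney},
\[
  f=f_L+\sum_{j\ge1}g_j\quad\text{in }L^\tau,\qquad
  \|g_j\|_\tau\lesssim b^{-\alpha(L+j)}b^{\delta j}\beta_L .
\]
Among the cells $I$ of level $L+j$, select the $n_j:=\lfloor K/(2j^3)\rfloor$
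cells with the largest values of $z_I:=\|g_j\|_{L^p(I)}$, or all cells if there
are fewer. Let $\tilde g_j$ equal $g_j$ on the selected cells and zero
elsewhere. Define
\[
  s:=f_L+\sum_{j\ge1}\tilde g_j ,
\]
which is a finite sum.

\emph{Active cells.} Let $J$ be an active cell for $s$ of level at least $L$.
Then $J$ is active for some $\tilde g_j$, so it strictly contains a selected
cell of level $L+j$. Such a cell is strictly contained in exactly $j$ cells of
level at least $L$. The number of cells $J$ is therefore at most
$\sum_jjn_j\le\frac K2\sum_jj^{-2}\le K$.

\emph{Error.} Fix $j$. On a cell $I$ of level $L+j$, the function $g_j$ is a
polynomial of degree less than $k$. Rescaling and the equivalence of
quasi-norms on $\P_{k-1}$ give
$z_I\lesssim b^{\gamma(L+j)}\|g_j\|_{L^\tau(I)}$, and thus
$\|z\|_{\ell^\tau}\lesssim b^{\gamma(L+j)}\|g_j\|_\tau$. Let $z'$ be $z$ with
the selected entries set to zero. Then
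$\|z'\|_{\ell^\infty}\le(n_j+1)^{-1/\tau}\|z\|_{\ell^\tau}$. Together with
$\|z'\|_{\ell^p}\le\|z'\|_{\ell^\infty}^{1-\tau/p}\|z\|_{\ell^\tau}^{\tau/p}$
for $\tau<p$, this gives Stechkin's inequality
$\|z'\|_{\ell^p}\le(n_j+1)^{-\gamma}\|z\|_{\ell^\tau}$, which is trivial for
$\tau=p$. Since $n_j+1\ge K/(2j^3)$ and $\alpha-\gamma=2\delta$,
\[
  \|g_j-\tilde g_j\|_p=\|z'\|_{\ell^p}
  \lesssim j^{3\gamma}b^{-\delta j}\cdot
  K^{-\gamma}b^{-(\alpha-\gamma)L}\beta_L .
\]
The functional $\|\cdot\|_p^{\min(1,p)}$ is subadditive. So
$\sum_j(g_j-\tilde g_j)$ converges in $L^p$ and obeys the claimed bound. Its
sum is $f-s$, because $L^p\emb L^\tau$.

Finally, for $L=0$ and $K=1$ we have $s=f_0\in\P_{k-1}$. Hence
$\|f\|_p\lesssim\beta_0+\|f_0\|_p\lesssim\beta_0+\|f_0\|_\tau\lesssim1$.
\end{proof}

\begin{proof}[Proof of Main Result \ref{main:direct}]
For $l\in\N_0$ and $K\in\N$, take $s\in\Sigma_{2l,K}$ from Lemma
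\ref{lem:approx} and $\varphi$ from Proposition \ref{prop:encoding}. Then
$\|s\|_p\lesssim\|f\|_p+\|f-s\|_p\lesssim1$, and so
\[
  \|f-\varphi\|_p\lesssim
  K^{-\gamma}b^{-2l(\alpha-\gamma)}\beta_{2l}+b^{-K}.
\]
If $K=b^l$, then $\cost_{\mc N}(\varphi)\lesssim K$. If $K=b^{2l}$, then
$\cost_{\mc S}(\varphi)\lesssim K$. Thus, for a fixed integer $c$,
\begin{alignat*}{2}
  K^{2\alpha-\gamma}E^{\mc N}_{cK}(f)_p
  &\lesssim\beta_{2l}+K^{2\alpha-\gamma}b^{-K},&\qquad K&=b^l,\\
  K^{\alpha}E^{\mc S}_{cK}(f)_p
  &\lesssim\beta_{2l}+K^{\alpha}b^{-K},&\qquad K&=b^{2l}.
\end{alignat*}
As sequences in $l$, both right-hand sides have $\ell^q$ quasi-norm
$\lesssim1$. By \eqref{eq:blocks}, $\|f\|_{N_q^{2\alpha-\gamma}}\lesssim1$ and
$\|f\|_{S_q^\alpha}\lesssim1$. The remaining embedding is in
\eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AN}]
(i) Apply Main Result \ref{main:direct} with $\tau=p$, and \eqref{eq:trivial}.
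For $f\in W^{r,p}$, the identity
$\Delta_h^rf(x)=\int_{[0,h]^r}f^{(r)}(x+u_1+\dots+u_r)\dd u$ gives
$\omega_{r+1}(f,t)_p\le2t^r\|f^{(r)}\|_p$. So $W^{r,p}\emb B^r_{p,\infty}$.

(ii) Since $\bar r\le r<2r-\gamma$, the first line follows from Main Result
\ref{main:direct} and \eqref{eq:trivial}. The second follows from the first by
Lemma \ref{lem:interpolation} and \eqref{eq:trivial}.
\end{proof}

\subsubsection{Analytic Functions}

Here we let the order $k$ grow. As in \cite{Lindsey}, we use that polynomial
approximation converges faster on smaller cells.

\begin{proof}[Proof of Main Result \ref{main:analytic}]
By Cauchy's estimates, there are $M,R>0$ with $|f^{(k)}|\le Mk!R^{-k}$ on
$[0,1]$ for all $k$. Fix $\eta\in\N$. For $k\in\N$, let
$L:=\lfloor\log_bk\rfloor$. On each cell of level $L$, let $s$ be the Taylor
polynomial of $f$ of degree $k-1$ at the left endpoint. For all large $k$,
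\[
  \sup|f-s|\le M(b^{-L}/R)^k\le Mb^{-\eta k}.
\]
With $d:=\eta k$, it follows that
\[
  \|f-Q_ds\|_\infty\le\|f-Q_df\|_\infty+\sup|f-s|
  \le(\|f'\|_\infty+M)\,b^{-\eta k}.
\]
Lemma \ref{lem:ranks} gives $r_\nu(s)\le k$ for all $\nu$, since $b^\nu\le k$
for $\nu\le L$ and $a_\nu(s)=0$ for $\nu\ge L$. By Lemma \ref{lem:network},
$\cost_{\mc N}(Q_ds)\le\eta k^2$ and $\cost_{\mc C}(Q_ds)\le c_0\eta k^3$. In
each case, take the largest $k$ for which the bound is at most $n$. This gives
\[
  E_n^{\mc N}(f)_\infty\le c\,b^{-(\eta n)^{1/2}},\qquad
  E_n^{\mc C}(f)_\infty\le c\,b^{-(\eta^2n/c_0)^{1/3}}
\]
for large $n$, and hence for all $n$ after enlarging $c=c(f,\eta,b,m)$. It
remains to choose $\eta$ large enough in terms of $\rho$.
\end{proof}

\subsection{Inverse Estimates}

Following \cite{Telgarsky, GKNV}, the counterexample in \cite{AN2} is a
sawtooth function. We use the same idea with a square wave, for which the
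differences are explicit.

\begin{proof}[Proof of Main Result \ref{main:inverse}]
Let $\varphi_d(x):=(-1)^{\lfloor b^dx\rfloor}$. Its pieces of level $\nu\le d$
are $\pm\varphi_{d-\nu}$, and $Q_d\varphi_d=\varphi_d$. By Lemma
\ref{lem:network}, it is realized with all ranks equal to one, so
$\cost_{\mc C}(\varphi_d)\le c_0d$. Since $\|\varphi_d\|_p=1$, we obtain
$\|\varphi_d\|_{C^\lambda_q}\lesssim d^\lambda$. For $h=b^{-d}$ and
$k=\lfloor\alpha\rfloor+1$, we have $|\Delta_h^k\varphi_d|=2^k$ on $[0,1-kh)$.
So \eqref{eq:besov} gives $\|\varphi_d\|_{B^\alpha_{p,q}}\gtrsim b^{\alpha d}$
for large $d$, and the ratio of the two quasi-norms is unbounded.
\end{proof}

\section{Remarks on Depth and Sparsity}\label{sec:conclusion}

The depth $d=2l+2K$ in Proposition \ref{prop:encoding} was chosen to keep the
proof short. It is affordable because a layer without active cells has bounded
cost. Logarithmic depth, as in \cite{AN2}, is also enough. For $l\ge1$ and a
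fixed integer $\sigma>\max\{2\alpha,2\gamma/\delta\}$, omit the terms
$\tilde g_j$ with $j>\sigma l$, and sample at level $d=2l+2\sigma l$. The
omitted terms add an error
$\lesssim b^{-\delta\sigma l}b^{-2l(\alpha-\gamma)}\beta_{2l}$, and the
sampling error is $\lesssim b^{-\sigma l}$. Neither affects the rates.

Assuming that their upper bounds are sharp, Ali and Nouy argue in
\cite[Section 6]{AN2} that sparsity is needed to match adaptive approximation.
Main Result \ref{main:direct} shows that their bounds for dense networks can be
improved. Their conclusion is nevertheless correct, at least in $L^2$.

\begin{proposition}[Sharpness for Dense Networks]\label{prop:sharp}
Let $0<\tau\le2$, $0<q\le\infty$ and $\alpha>\gamma:=1/\tau-1/2$. If
$\Bes\emb N^\lambda_\infty(L^2)$ or $\Bes\emb C^{\lambda/2}_\infty(L^2)$, then
$\lambda\le2\alpha-\gamma$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:sharp}.
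\end{proof}

For $\tau<p=2$, the best rate in the number of parameters is thus exactly
$\alpha-\gamma/2$, while the rate $\alpha$ is attained in the number of
non-zero parameters. We make no claim of sharpness for $p\neq2$.

\begin{thebibliography}{99}

\bibitem{AN1} M.~Ali and A.~Nouy.
Approximation theory of tree tensor networks: Tensorized univariate functions
-- Part I. arXiv:2007.00118, 2020.

\bibitem{AN2} M.~Ali and A.~Nouy.
Approximation theory of tree tensor networks: Tensorized univariate functions
-- Part II. arXiv:2007.00128, 2020.

\bibitem{AN3} M.~Ali and A.~Nouy.
Approximation theory of tree tensor networks: Tensorized multivariate
functions. arXiv:2101.11932, 2021.

\bibitem{ANjournal} M.~Ali and A.~Nouy.
Approximation theory of tree tensor networks: Tensorized univariate functions.
\emph{Constr. Approx.}, 58:463--544, 2023.

\bibitem{BM} L.~Birg\'e and P.~Massart.
An adaptive compression algorithm in Besov spaces.
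\emph{Constr. Approx.}, 16:1--36, 2000.

\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak.
Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$.
\emph{Math. USSR-Sb.}, 2:295--317, 1967.

\bibitem{CDDD} A.~Cohen, W.~Dahmen, I.~Daubechies, and R.~DeVore.
Tree approximation and optimal encoding.
\emph{Appl. Comput. Harmon. Anal.}, 11:192--226, 2001.

\bibitem{CK} K.~Culik II and J.~Karhum\"aki.
Finite automata computing real functions.
\emph{SIAM J. Comput.}, 23:789--814, 1994.

\bibitem{DeVore} R.~A. DeVore.
Nonlinear approximation. \emph{Acta Numer.}, 7:51--150, 1998.

\bibitem{DL} R.~A. DeVore and G.~G. Lorentz.
\emph{Constructive Approximation}. Springer, 1993.

\bibitem{DP} R.~A. DeVore and V.~A. Popov.
Interpolation of Besov spaces.
\emph{Trans. Amer. Math. Soc.}, 305:397--414, 1988.

\bibitem{Grasedyck} L.~Grasedyck.
Polynomial approximation in hierarchical Tucker format by
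vector-tensorization. Preprint, IGPM, RWTH Aachen, 2010.

\bibitem{GKNV} R.~Gribonval, G.~Kutyniok, M.~Nielsen, and F.~Voigtlaender.
Approximation spaces of deep neural networks.
\emph{Constr. Approx.}, 55:259--367, 2022.

\bibitem{Khoromskij} B.~N. Khoromskij.
$O(d\log N)$-quantics approximation of $N$-$d$ tensors in high-dimensional
numerical modeling. \emph{Constr. Approx.}, 34:257--280, 2011.

\bibitem{Lindsey} M.~Lindsey.
Multiscale interpolative construction of quantized tensor trains.
arXiv:2311.12554, 2023.

\bibitem{Oseledets} I.~V. Oseledets.
Constructive representation of functions in low-rank tensor formats.
\emph{Constr. Approx.}, 37:1--18, 2013.

\bibitem{Telgarsky} M.~Telgarsky.
Representation benefits of deep feedforward networks. arXiv:1509.08101, 2015.

\end{thebibliography}

\appendix

\section{Proof for Section \ref{sec:conclusion}}\label{app:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
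Fix a smooth $\psi$ with compact support in $(0,1)$ and $\|\psi\|_2=1$. For
$n=b^l\ge2(m+1)$, let
\[
  f(x):=\sum_{i=0}^{n-1}\psi\big(n^2x-(n+1)i\big).
\]
The terms have disjoint supports of total measure at most $1/n$. With
$k=\lfloor\alpha\rfloor+1$, we have
$|\Delta_h^kf|\lesssim\min\{1,n^2h\}^k$, and $\Delta_h^kf$ vanishes outside a
set of measure $(k+1)/n$. So \eqref{eq:besov} gives
$\|f\|_{\Bes}\lesssim n^{2\alpha-1/\tau}$.

The pieces of $f$ of level $l$ are the $n$ orthogonal functions $\psi(ny-i)$,
each of squared norm $1/n$. Let $\varphi\in L^2$ satisfy
$r_l(\varphi)\le n/2$, and let $P$ be the orthogonal projection onto
$U_l(\varphi)$. Bessel's inequality gives
$\sum_I\|Pf_I\|_2^2\le r_l(\varphi)/n\le1/2$. By \eqref{eq:pieces},
\[
  \|f-\varphi\|_2^2\ge\frac1n\sum_I\big(\|f_I\|_2^2-\|Pf_I\|_2^2\big)
  \ge\frac1{2n}.
\]

Now let $\varphi$ be realized by a network $\mathbf v$ of depth $d$. If $d<l$,
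then $r_l(\varphi)\le m+1\le n/2$. If $d\ge l$, splitting the matrix product
after its $\nu$-th factor shows that $r_\nu(\varphi)\le r_\nu$ for $\nu\le l$.
Moreover $r_l(\varphi)\le b\,r_{l-1}(\varphi)$, because
$U_l(\varphi)=\sum_iD_iU_{l-1}(\varphi)$. Therefore
$r_l(\varphi)\le\cost_{\mc N}(\mathbf v)$ and
$r_l(\varphi)^2\le br_{l-1}r_l\le\cost_{\mc C}(\mathbf v)$. It follows that
both $E^{\mc N}_{\lfloor n/2\rfloor}(f)_2$ and
$E^{\mc C}_{\lfloor n^2/4\rfloor}(f)_2$ are at least
\[
  (2n)^{-1/2}\gtrsim n^{-(2\alpha-\gamma)}\|f\|_{\Bes}.
\]
Either of the assumed embeddings bounds one of these errors by a multiple of
$n^{-\lambda}\|f\|_{\Bes}$. Letting $l\to\infty$ gives
$\lambda\le2\alpha-\gamma$.
\end{proof}

\end{document}
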